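\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]

\title{A short proof that tall analytic ideals have tall $F_\sigma$ subideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We simplify the proof of the theorem of Greb\'ik and Vidny\'anszky that each tall analytic ideal on $\omega$ has a tall $F_\sigma$ subideal. A generating family for the subideal is written down directly, as a projection of a compact set.
\end{abstract}

\maketitle

By an \emph{ideal} on $\omega$ we mean a family $\mathcal{I}$ of subsets of $\omega$ such that
\begin{enumerate}
\item $\mathcal{I}$ is closed under subsets and finite unions,
\item every finite set belongs to $\mathcal{I}$, and $\omega$ does not.
\end{enumerate}

We regard subsets of $\omega$ as points of the Cantor space $2^\omega$, and write $[z]^\omega$ for the family of infinite subsets of $z$. An ideal is \emph{analytic} if it is the range of a continuous map $\omega^\omega\to 2^\omega$. The domain $\omega^\omega$ can be replaced by the subspace $[\omega]^\omega$ of $2^\omega$, because
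\[
\{n_0<n_1<n_2<\cdots\}\mapsto (n_0,\ n_1-n_0-1,\ n_2-n_1-1,\ \dots)
\]
is a homeomorphism between the two spaces.

A family $K\subset 2^\omega$ is \emph{tall} if it meets $[z]^\omega$ for every infinite $z\subset\omega$. Tall ideals are usually compared in the \emph{Kat\v etov order}, in which $\mathcal{J}$ lies below $\mathcal{I}$ if some $f:\omega\to\omega$ satisfies $f^{-1}(x)\in\mathcal{I}$ for all $x\in\mathcal{J}$. Taking $f$ to be the identity shows that an ideal lies above each of its subideals.

The following theorem is due to Greb\'ik and Vidny\'anszky \cite{GV}, and settles a question of Hru\v s\'ak \cite[Question~5.6]{H}. It has since been used to show that no tall analytic ideal is Galvin \cite{CDU}. The proof in \cite{GV}, which is the only earlier one we know of, takes the closure of a tall subfamily of the ideal and then has to show that the new limit points stay in the ideal. We give a construction that avoids this step.

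\begin{theorem}\label{t:main}
Every tall analytic ideal $\mathcal{I}$ on $\omega$ has a tall $F_\sigma$ subideal $\mathcal{J}$. Consequently, there is a tall $F_\sigma$ ideal Kat\v etov below each tall analytic ideal.
\end{theorem}

\begin{proof}
Fix a continuous surjection $\pi:[\omega]^\omega\to\mathcal{I}$, and let $C$ be the closure of its graph in $2^\omega\times 2^\omega$. By continuity, if $(w,a)\in C$ and $w$ is infinite, then $a=\pi(w)$.

Given $w\subset\omega$, cut $\omega$ just after each element of $w$, and call the resulting intervals \emph{$w$-blocks}. Put
\[
K=\{x: \exists (w,a)\in C\ (x\subset a \text{ and no $w$-block contains two points of } x)\}.
\]

\emph{$K$ is compact.} A failure of the condition in parentheses is visible on finitely many coordinates of $(w,a,x)$. So $K$ is the projection of a closed subset of the compact space $C\times 2^\omega$.

\emph{$K\subset\mathcal{I}$.} Let $(w,a)$ witness that $x\in K$. If $w$ is finite, then there are finitely many $w$-blocks, so $x$ is finite. If $w$ is infinite, then $x\subset a=\pi(w)\in\mathcal{I}$.

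\emph{$K$ is tall.} Let $z$ be infinite. As $\mathcal{I}$ is tall, there is $w\in[\omega]^\omega$ with $\pi(w)\in[z]^\omega$. The $w$-blocks are finite, so $\pi(w)$ meets infinitely many of them. Keeping one point of $\pi(w)$ from each of these gives a member of $K\cap[z]^\omega$.

Finally, $K$ is closed under subsets, and it contains every singleton, since singletons are values of $\pi$. Hence
\[
\mathcal{J}=\bigcup_{k\geq 1}\{x_1\cup\dots\cup x_k: x_1,\dots,x_k\in K\}
\]
is a tall ideal contained in $\mathcal{I}$. It is $F_\sigma$, because the $k$th term is a continuous image of the compact space $K^k$.
\end{proof}

The plan of first finding a closed tall subfamily and then generating an ideal comes from \cite{GV}. So does the idea that a sparse set can control a witness to an analytic statement, which goes back to Solovay \cite{S} and to Todor\v cevi\'c and Vidny\'anszky \cite{TV}. Viewing the Baire space as $[\omega]^\omega\subset 2^\omega$ and coding interval partitions by sets are folklore, and the last paragraph of the proof is standard (compare \cite{M} and \cite{GV}).

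The difference lies in how the closed family is obtained. In \cite{GV}, the infinite members of $\mathcal{I}$ and their witnesses are represented by pairs $(f,g)$ of increasing functions, and the family is the closure of the collection of the sets $\operatorname{ran}(f\circ g)$. To place an infinite limit point in $\mathcal{I}$, one approximates it by a sequence of such sets, bounds the corresponding functions $f_n$ and $g_n$ coordinatewise, extracts a convergent subsequence, and identifies its limit. Here the witnesses are compactified before the family is defined. The only witnesses this adds are finite, and they produce only finite sets, which belong to $\mathcal{I}$ anyway. Thus the growth estimates and the subsequence argument disappear. The one compactness principle that remains, namely that continuous images of compact spaces are compact, is already needed in \cite{GV} to generate the ideal.

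\end{document}
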